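\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\title{Paracanonical syzygies in odd genus via a rational nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Prym--Green Conjecture in odd genus and arbitrary level, a theorem of Farkas and Kemeny. It is a calculation with polynomials on one explicit rational nodal curve, and does not rely on any case of Green's Conjecture or of the Secant Conjecture.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

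A line bundle $\tau$ of order $\ell\geq 2$ on a smooth complex curve $C$ of genus $g$ determines an \'etale cyclic cover of $C$, and the sections of $K_C\otimes\tau$ form one of the eigenspaces of differentials on that cover. The pairs $[C,\tau]$ are parametrized by an irreducible moduli space $\cR_{g,\ell}$. Its birational geometry has been studied in \cite{FL} and \cite{CEFS} by means of the syzygies of the \emph{paracanonical curve}
$$\varphi_{K_C\otimes\tau}:C\longrightarrow \PP^{g-2}.$$

For a line bundle $L$ on a projective curve $C$, the Koszul group $K_{p,q}(C,L)$ of $p$-th syzygies of weight $q$ is the middle homology of the complex
$$\bigwedge^{p+1}H^0(L)\otimes H^0(L^{q-1})\longrightarrow\bigwedge^{p}H^0(L)\otimes H^0(L^{q})\longrightarrow\bigwedge^{p-1}H^0(L)\otimes H^0(L^{q+1}).$$
Put $b_{p,q}:=\dim K_{p,q}(C,K_C\otimes\tau)$. The \emph{Prym--Green Conjecture} of \cite{FL} and \cite{CEFS} asserts that a general paracanonical curve has a \emph{natural} resolution, meaning that $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$. We give a new proof of the following result of Farkas and Kemeny \cite{FK3}.

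\begin{thm}\label{main}
The Prym--Green Conjecture holds in every odd genus $g=2n+1\geq 5$ and every level $\ell\geq 2$. Equivalently, a general pair $[C,\tau]\in\cR_{g,\ell}$ satisfies
\begin{equation}\label{pg}
K_{n-1,1}(C,K_C\otimes\tau)=0\quad\text{and}\quad K_{n-3,2}(C,K_C\otimes\tau)=0.
\end{equation}
\end{thm}

The Hilbert function then gives all the Betti numbers. Apart from $b_{0,0}=1$, the non-zero ones are
$$b_{p,1}=\frac{p(2n-2p-3)}{2n-1}\binom{2n}{p+1}\quad\text{and}\quad b_{p,2}=\frac{(p+1)(2p-2n+5)}{2n-1}\binom{2n}{p+2},$$
for $1\leq p\leq n-2$ and for $n-2\leq p\leq 2n-2$ respectively.

\vskip 4pt

Farkas and Kemeny first treated level $2$ in \cite{FK1} and large levels in \cite{FK2}, using special $K3$ surfaces. The only earlier proof for all levels that we know of is the one in \cite{FK3}, which takes place on an elliptic ruled surface. It invokes Green's Conjecture for curves of odd genus and maximal gonality \cite{V2}, \cite{HR}, the Brill--Noether generality of curves on that surface \cite{FT}, and a case of the Green--Lazarsfeld Secant Conjecture from \cite{FK1}. These reduce (\ref{pg}) to two statements about difference varieties, each of which is proved by induction on the genus with the help of \cite{FMP} and \cite{B}. None of these results is needed here. Beyond standard facts on curves and their moduli, the only tool we import is the Buchsbaum--Rim complex.

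We have nothing to add in even genus. There the level $2$ conjecture fails for $g=8$ by \cite{CFVV}. According to recent preprints, it also fails for $g=16$, see \cite{T}, and holds for $20\leq g\leq 30$, see \cite{PW}.

\vskip 4pt

The curve on which we compute is
$$X:=\PP^1/(1\sim 2,\ 3\sim 4,\ \ldots,\ 2g-1\sim 2g).$$
For $\lambda\in\CC^*$, let $\tau_\lambda$ be the line bundle on $X$ obtained from $\OO_{\PP^1}$ by gluing with the \emph{same} factor $\lambda$ at all $g$ nodes. We show that for every $\lambda\neq 1$
\begin{equation}\label{nodal}
K_{n-1,1}(X,\omega_X\otimes\tau_\lambda)=0\quad\text{and}\quad K_{n,1}\bigl(X,\omega_X\otimes\tau_\lambda(2\infty)\bigr)=0.
\end{equation}
The level enters only afterwards, when we take $\lambda$ to be a primitive $\ell$-th root of unity and smooth the nodes. The first half of (\ref{nodal}) then becomes the first half of (\ref{pg}). The second half of (\ref{nodal}) yields the second half of (\ref{pg}) by Riemann--Roch and Serre duality, see Section \ref{weighttwo}.

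A single argument proves both statements in (\ref{nodal}). Either linear system maps $X$ into the surface $\Sigma$ swept out by the chords joining the points $z$ and $z+1$ of a rational normal curve. We write a linear syzygy of $X$ as a polynomial $F$ in several variables. A count of degrees shows that $F$ is a syzygy of $\Sigma$ (Proposition \ref{lift}). It is then divisible by the Vandermonde determinant, and the quotient obeys a difference equation which forces it to be a symmetric polynomial (Proposition \ref{symm}). This says precisely that the syzygy is trivial.

\vskip 4pt

Several ideas come from earlier work. Comparing the paracanonical curve with a degenerate $K3$ surface containing it is the strategy of \cite{FK3}, and the passage from degree $2g$ to degree $2g-2$ is taken from \cite{FK1}. Rational nodal curves with torsion bundles are used for computer verifications in \cite{CEFS} and \cite{PW}. Writing syzygies as polynomials is an elementary instance of their description on products and Hilbert schemes, as in \cite{V1}. The surface $\Sigma$ is a finite difference version of the tangent developable, through which Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW1} proved the generic Green Conjecture; such surfaces of chords appear in Park's simplification \cite{P} of their work. In those papers Hermite reciprocity plays the role of our division by the Vandermonde determinant. Finally, Lemma \ref{koszul} is the vanishing theorem for Koszul modules of \cite{AFPRW1}, \cite{AFPRW2}, whose short proof we include. What is new is the choice of the pair $[X,\tau_\lambda]$ and the degree count in Proposition \ref{lift}, which takes the place of all the arguments with difference varieties.

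\section{Rational nodal curves and paracanonical bundles}\label{weightone}

We work over $\CC$ and fix $g=2n+1\geq 5$. Let $V_d$ denote the space of polynomials of degree at most $d$ in one variable. We identify $V_d^{\otimes k}$ with the space of polynomials in $k$ variables having degree at most $d$ in each of them, and $\bigwedge^kV_d$ with the subspace of alternating polynomials.

Let $X$ be the curve defined in the Introduction and let $z$ be the coordinate on its normalization. The local sections of $\tau_\lambda$ are the regular functions $h$ on $\PP^1$ with $h(2j-1)=\lambda h(2j)$ for $j=1,\ldots,g$. Thus $\tau_\lambda^{\otimes i}=\tau_{\lambda^i}$ is trivial if $\lambda^i=1$, and has no non-zero global section otherwise. From now on $\lambda\neq 1$, and for $k\geq 0$ we set
$$L_k:=\omega_X\otimes\tau_\lambda(k\infty),\qquad P(z):=\prod_{j=1}^g(z-2j).$$
Note that $P(z)$ and $P(z+1)$ have no common root.

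\begin{lem}\label{sections}
The line bundle $L_k$ is globally generated, $H^1(X,L_k^q)=0$ for $q\geq1$, and there is an isomorphism
$$\sigma:V_{g-2+k}\longrightarrow H^0(X,L_k),\qquad \sigma(f):=\Bigl(\frac{f(z)}{P(z)}-\lambda\,\frac{f(z+1)}{P(z+1)}\Bigr)dz.$$
\end{lem}

\begin{proof}
The group $H^1(X,L_k)$ is dual to $H^0(X,\tau_{1/\lambda}(-k\infty))=0$, and for $q\geq 2$ one has $\deg L_k^q>2g-2$. This proves the vanishing and shows that $h^0(X,L_k)=g-1+k$.

The sections of $L_k$ are the rational differentials on $\PP^1$ with at most simple poles at $1,\ldots,2g$, a pole of order at most $k$ at $\infty$ and no other poles, such that $\Res_{2j-1}=-\lambda\Res_{2j}$ for all $j$. The form $\sigma(f)$ satisfies the conditions at the finite points. If $f$ is monic of degree $a$, the expansion of $\sigma(f)$ at $\infty$ begins with $(1-\lambda)z^{a-g}dz$, so its order there is exactly $g-2-a$. Hence $\sigma$ is well defined and injective, and by dimension it is bijective.

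Finally, $L_k$ is generated at $\infty$ by $\sigma(z^{g-2+k})$, at the nodes by $\sigma(1)$, and at any other point $c$ by $\sigma(z-c-1)$.
\end{proof}

\subsection{Linear syzygies as polynomials}
The two groups in (\ref{nodal}) are of the form $K_{m,1}(X,L)$, where $(m,L)$ is either $(n-1,L_0)$ or $(n,L_2)$. In both cases $m\geq 1$ and
$$H^0(X,L)\cong V_d,\quad\text{where}\quad d=2m+1\leq g.$$
An element of $\bigwedge^mV_d\otimes V_d$ is a polynomial $F(x_1,\ldots,x_m;y)$ of degree at most $d$ in each variable, alternating in $x_1,\ldots,x_m$. It is a Koszul boundary if and only if it is alternating in all $m+1$ variables.

The Koszul differential of $F$ is obtained by applying $\sigma$ in each of the variables $x_1$ and $y$ and multiplying the two resulting sections of $L$. We abbreviate $u:=(x_2,\ldots,x_m)$ and set
$$A(z,u):=F(z,u;z),\qquad B(z,u):=F(z,u;z+1)+F(z+1,u;z).$$
Then $F$ is a Koszul cycle if and only if
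\begin{equation}\label{cycle}
\frac{A(z,u)}{P(z)^2}-\lambda\,\frac{B(z,u)}{P(z)P(z+1)}+\lambda^2\,\frac{A(z+1,u)}{P(z+1)^2}=0.
\end{equation}
We show that the three terms vanish separately. In the language of the Introduction, this means that $F$ is a syzygy of the surface $\Sigma$.

\begin{prop}\label{lift}
If $F$ is a Koszul cycle, then $A=B=0$.
\end{prop}

\begin{proof}
Only the first term of (\ref{cycle}) can have a double pole at a root of $P(z)$. It follows that $P(z)$ divides $A$, and solving (\ref{cycle}) for $B$ we find a polynomial $R(z,u)$ such that
\begin{equation}\label{AB}
\begin{aligned}
A(z,u)&=P(z)R(z,u),\\
B(z,u)&=\lambda^{-1}P(z+1)R(z,u)+\lambda P(z)R(z+1,u).
\end{aligned}
\end{equation}
Suppose that $R\neq 0$ and let $e$ be its degree in $z$. We prove that $e\leq 2m-3$ and that $e\geq 2m-2$.

\vskip 4pt

\noindent\emph{The upper bound.} In this step we take coefficients in $\CC[u]$ and omit $u$ from the notation. Consider the symmetric polynomial
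$$Q(x,y):=\tfrac12\bigl(F(x;y)+F(y;x)\bigr),$$
and let $t$ be its total degree in $x$ and $y$. The mixed difference
$$Q(x,y)-Q(x+1,y)-Q(x,y+1)+Q(x+1,y+1)$$
has total degree at most $t-2$. By (\ref{AB}), its value at $x=y=z$ is
$$A(z)-B(z)+A(z+1)=\bigl(P(z)-\lambda^{-1}P(z+1)\bigr)\bigl(R(z)-\lambda R(z+1)\bigr),$$
which has degree exactly $g+e$, because $\lambda\neq1$. Therefore $g+e\leq t-2$.

In particular, $Q(z,z)=P(z)R(z)$ has degree less than $t$, so the homogeneous part of $Q$ of degree $t$ vanishes for $x=y$. Being symmetric, this part is divisible by $(x-y)^2$. The quotient has degree at most $d-2$ in each of $x$ and $y$, whence $t-2\leq 2d-4$. As $d\leq g$, we obtain
$$e\leq 2d-4-g\leq d-4=2m-3.$$

\vskip 4pt

\noindent\emph{The lower bound.} There is nothing to prove for $m=1$, so let $m\geq2$ and write $u=(x_2,v)$. Since $F$ is alternating in its first two variables,
$$A(z,z,v)=0\quad\text{and}\quad B(z,z,v)=F(z+1,z,v;z)=-A(z,z+1,v).$$
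By the first identity, $R=(z-x_2)S$ for a polynomial $S(z,x_2,v)$. Substituting (\ref{AB}) into the second and cancelling $P(z)$ gives
\begin{equation}\label{twisted}
\lambda S(z+1,z,v)=S(z,z+1,v).
\end{equation}
Let $R^{\mathrm{top}}$ and $S^{\mathrm{top}}$ be the homogeneous parts of $R$ and $S$ of highest total degree in all the variables $z,x_2,\ldots,x_m$. Comparing the terms of degree $\deg S$ in (\ref{twisted}), we get $(\lambda-1)S^{\mathrm{top}}(z,z,v)=0$. Hence $R^{\mathrm{top}}=(z-x_2)S^{\mathrm{top}}$ is divisible by $(z-x_2)^2$. But $R^{\mathrm{top}}$ is alternating in $x_2,\ldots,x_m$, so it is divisible by $\prod_{i=2}^m(z-x_i)^2$. Thus $e\geq 2m-2$.

\vskip 4pt

The two bounds are incompatible. So $R=0$, and (\ref{AB}) gives $A=B=0$.
\end{proof}

\subsection{A criterion for a polynomial to be symmetric}
The next lemma is a form of the vanishing theorem for Koszul modules \cite{AFPRW1}, \cite{AFPRW2}. The idea of proving it directly on projective space is due to Lazarsfeld and Raicu and, independently, to Park, see \cite{P}.

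\begin{lem}\label{koszul}
Let $r\geq 2$ and let $W\subseteq H^0(\PP^r,\Omega^1(2))$ be a subspace which generates the bundle $\Omega^1(2)$. Then the multiplication map
$$W\otimes H^0\bigl(\PP^r,\OO(r-2)\bigr)\longrightarrow H^0\bigl(\PP^r,\Omega^1(r)\bigr)$$
is surjective.
\end{lem}

\begin{proof}
The bundle $\cE:=\Omega^1(2)$ has rank $r$ and determinant $\OO(r-1)$. The Buchsbaum--Rim complex of a surjection of vector bundles is exact, see \cite[Theorem A2.10]{E} or \cite[Theorem B.2.2]{L}. For $W\otimes\OO\to\cE$ it is the finite complex
$$\cdots\longrightarrow\cB_2\longrightarrow\cB_1\longrightarrow W\otimes\OO\longrightarrow\cE\longrightarrow0,$$
where $\cB_i:=\bigwedge^{r+i}W\otimes\Sym^{i-1}\cE^\vee\otimes\det\cE^\vee$. So it is enough to check that $H^i(\cB_i(r-2))=0$ for all $i\geq1$. Now $\cB_i(r-2)$ is a direct sum of copies of $(\Sym^{i-1}\cE^\vee)(-1)$. Taking symmetric powers in the Euler sequence $0\to\OO(-2)\to\OO(-1)^{\oplus(r+1)}\to\cE^\vee\to0$, we obtain exact sequences
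$$0\longrightarrow\OO(-i-1)^{\oplus a_i}\longrightarrow\OO(-i)^{\oplus b_i}\longrightarrow(\Sym^{i-1}\cE^\vee)(-1)\longrightarrow0$$
for suitable $a_i,b_i\geq 0$. The claim follows, since $H^j(\PP^r,\OO(-j))=0$ for every $j\geq1$.
\end{proof}

\begin{prop}\label{symm}
Let $m\geq 1$ and let $G(x_1,\ldots,x_m;y)$ be a polynomial of degree at most $m+1$ in each variable, symmetric in $x_1,\ldots,x_m$. If
\begin{equation}\label{difference}
G(z,x_2,\ldots,x_m;z+1)=G(z+1,x_2,\ldots,x_m;z),
\end{equation}
then $G$ is symmetric in all $m+1$ variables.
\end{prop}

\begin{proof}
Set $U:=V_{m+1}^\vee$. This space is spanned by the evaluations $\varepsilon_c:f\mapsto f(c)$, for $c\in\CC$. We regard $G$ as the linear form on $\Sym^mU\otimes U$ given by
$$\varepsilon_{c_1}\cdots\varepsilon_{c_m}\otimes\varepsilon_c\longmapsto G(c_1,\ldots,c_m;c).$$
On the projective space $\PP^{m+1}$ of lines in $V_{m+1}$, the Euler sequence identifies
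$$H^0\bigl(\Omega^1(q+1)\bigr)=\Ker\bigl\{\Sym^qU\otimes U\longrightarrow\Sym^{q+1}U\bigr\}.$$
We must show that $G$ factors through $\Sym^{m+1}U$, that is, that it vanishes on $H^0(\Omega^1(m+1))$.

Let $W\subseteq H^0(\Omega^1(2))$ be the span of the sections
$$s_c:=\varepsilon_c\otimes\varepsilon_{c+1}-\varepsilon_{c+1}\otimes\varepsilon_c,\qquad c\in\CC.$$
We claim that $W$ generates $\Omega^1(2)$. A tangent vector at a point $[f]$ is represented by a polynomial $h\in V_{m+1}$ modulo $f$. If all the $s_c$ annihilate it, then $f(c)h(c+1)=f(c+1)h(c)$ for all $c$. The rational function $h/f$ is then periodic, hence constant, and the tangent vector is zero. This proves the claim.

By Lemma \ref{koszul} with $r=m+1$, the space $H^0(\Omega^1(m+1))$ is spanned by the products $\varepsilon_{c_2}\cdots\varepsilon_{c_m}\cdot s_c$. Equation (\ref{difference}) says that $G$ vanishes on each of them.
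\end{proof}

We can now establish (\ref{nodal}).

\begin{thm}\label{nodalthm}
For every $\lambda\in\CC\setminus\{0,1\}$, one has $K_{n-1,1}(X,L_0)=0$ and $K_{n,1}(X,L_2)=0$.
\end{thm}

\begin{proof}
Let $(m,L)$ be one of the pairs $(n-1,L_0)$ and $(n,L_2)$, and let $F\in\bigwedge^mV_{2m+1}\otimes V_{2m+1}$ be a Koszul cycle. By Proposition \ref{lift} we have $A=0$, so $F$ vanishes for $y=x_1$. As $F$ is alternating in $x_1,\ldots,x_m$, it vanishes whenever two of its variables coincide. We may therefore write
$$F=\Delta\cdot G,\quad\text{where}\quad\Delta(x_1,\ldots,x_m;y):=\prod_{i<j}(x_i-x_j)\prod_i(x_i-y).$$
The polynomial $\Delta$ is alternating in all $m+1$ variables and has degree $m$ in each. Hence $G$ is symmetric in $x_1,\ldots,x_m$ and has degree at most $m+1$ in each variable. The equation $B=0$ reads
$$\Delta(z,u;z+1)\cdot\bigl(G(z,u;z+1)-G(z+1,u;z)\bigr)=0,$$
and the first factor is a non-zero polynomial. By Proposition \ref{symm}, $G$ is symmetric in all its variables. So $F$ is alternating in all its variables, that is, $F$ is a boundary.
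\end{proof}

\subsection{Smoothing the nodes}
We use semicontinuity in the following form. Consider a flat projective family of integral curves $C_t$, with a family of line bundles $N_t$ such that $H^1(C_t,N_t^q)=0$ for all $q\geq1$. The spaces $H^0(C_t,N_t^q)$ for $q\geq 0$ are the fibres of vector bundles on the base, so the Koszul complexes are the fibres of complexes of vector bundles. Thus $K_{p,q}(C_t,N_t)=0$ is an open condition on $t$, and so is the global generation of $N_t$.

\begin{thm}\label{partone}
For each $\ell\geq2$, there exist $[C,\tau]\in\cR_{g,\ell}$ and a point $o\in C$, such that $K_C\otimes\tau$ and $K_C\otimes\tau(2o)$ are globally generated and
$$K_{n-1,1}(C,K_C\otimes\tau)=0,\qquad K_{n,1}\bigl(C,K_C\otimes\tau(2o)\bigr)=0.$$
In particular, the first vanishing in (\ref{pg}) holds at a general point of $\cR_{g,\ell}$.
\end{thm}

\begin{proof}
Let $\lambda$ be a primitive $\ell$-th root of unity. As $X$ is stable, it is the central fibre of a flat projective family $\mathcal C\to T$ over a smooth pointed curve $(T,0)$, whose other fibres $C_t$ are smooth. After an \'etale base change, there is a section $t\mapsto o_t$ through the smooth point $\infty\in X$. The relative Jacobian of the family is a smooth group scheme over $T$, see \cite[Chapters 8 and 9]{BLR}. Multiplication by $\ell$ on it is \'etale, so its $\ell$-torsion subscheme is \'etale over $T$. After a further \'etale base change, $\tau_\lambda$ thus extends to a family of $\ell$-torsion line bundles $\tau_t$.

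For $t$ near $0$ and $0<i<\ell$ we have $H^0(C_t,\tau_t^{\otimes i})=0$, since this holds for $t=0$. So $\tau_t$ has order exactly $\ell$. Now apply semicontinuity to $\omega_{C_t}\otimes\tau_t$ and $\omega_{C_t}\otimes\tau_t(2o_t)$. By Lemma \ref{sections} and Theorem \ref{nodalthm}, the triple $(C_t,\tau_t,o_t)$ has the required properties for general $t$. The last assertion follows from semicontinuity and the irreducibility of $\cR_{g,\ell}$.
\end{proof}

\section{Syzygies of weight two of paracanonical curves}\label{weighttwo}

Let $N$ be a non-special, globally generated line bundle on a smooth curve $C$. The kernel bundle $M_N:=\Ker\{H^0(C,N)\otimes\OO_C\to N\}$ has rank $r:=h^0(C,N)-1$ and determinant $N^\vee$. The exact sequences
$$0\longrightarrow\bigwedge^pM_N\longrightarrow\bigwedge^pH^0(C,N)\otimes\OO_C\longrightarrow\bigwedge^{p-1}M_N\otimes N\longrightarrow0$$
lead to the usual formulas, see \cite[Section 2.1]{AN}:
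\begin{align}
K_{p,1}(C,N)&\cong H^0\Bigl(C,\bigwedge^pM_N\otimes N\Bigr)\Big/\bigwedge^{p+1}H^0(C,N),\label{one}\\
K_{p-1,2}(C,N)&\cong H^1\Bigl(C,\bigwedge^pM_N\otimes N\Bigr)\cong H^0\Bigl(C,\bigwedge^{r-p}M_N\otimes K_C\Bigr)^\vee.\label{two}
\end{align}
The last isomorphism is Serre duality. The following lemma combines two observations from \cite[Section 2]{FK1}.

\begin{lem}\label{project}
Let $[C,\tau]\in\cR_{2n+1,\ell}$ and $o\in C$ be such that $L:=K_C\otimes\tau$ and $L':=L(2o)$ are globally generated. If $K_{n,1}(C,L')=0$, then $K_{n-3,2}(C,L)=0$.
\end{lem}

\begin{proof}
Both bundles are non-special, with $h^0(C,L)=2n$ and $h^0(C,L')=2n+2$. Since $\deg L'=4n+2$, the bundle $M_{L'}$ has rank $2n+1$ and slope $-2$. So $\bigwedge^nM_{L'}\otimes L'$ has slope $2n+2=g+1$, and Riemann--Roch gives
$$\chi\Bigl(C,\bigwedge^nM_{L'}\otimes L'\Bigr)=2\binom{2n+1}{n}=\binom{2n+2}{n+1}.$$
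By (\ref{one}) and the hypothesis, this number equals $h^0(C,\bigwedge^nM_{L'}\otimes L')$. Hence $H^1(C,\bigwedge^nM_{L'}\otimes L')=0$, and (\ref{two}) shows that $H^0(C,\bigwedge^{n+1}M_{L'}\otimes K_C)=0$.

The inclusion $L\subseteq L'$ induces an inclusion $M_L\subseteq M_{L'}$. Applying (\ref{two}) to $L$, with $r=2n-1$ and $p=n-2$, we conclude that
\[
K_{n-3,2}(C,L)^\vee\cong H^0\Bigl(C,\bigwedge^{n+1}M_L\otimes K_C\Bigr)\subseteq H^0\Bigl(C,\bigwedge^{n+1}M_{L'}\otimes K_C\Bigr)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{parttwo}
For each $\ell\geq2$, the second vanishing in (\ref{pg}) holds at a general point of $\cR_{g,\ell}$.
\end{thm}

\begin{proof}
By Lemma \ref{project}, it holds for the pair constructed in Theorem \ref{partone}. The condition is open and $\cR_{g,\ell}$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{partone} and \ref{parttwo} give (\ref{pg}) for a general pair $[C,\tau]$, for which $L=K_C\otimes\tau$ is also globally generated. The equivalence of (\ref{pg}) with naturality is noted in \cite{CEFS}; we recall the implication that we need. The linear strand of a minimal resolution stops at its first zero term, so $b_{p+1,1}=0$ for $p\geq n-2$. The inclusions $\bigwedge^{j+1}M_L\subseteq H^0(C,L)\otimes\bigwedge^jM_L$ show that $H^0(C,\bigwedge^jM_L\otimes K_C)=0$ for all $j\geq n+1$, so $b_{p,2}=0$ for $p\leq n-3$ by (\ref{two}). Therefore $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$.
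\end{proof}

\end{document}
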